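# Local Limit Theorems and Recurrence for Systems with Euclidean Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove mixing local limit theorems for extensions of nonuniformly expanding maps and Axiom A diffeomorphisms by the Euclidean group in any dimension $d\ge2$. If the rotations are mixing and the displacement has a nondegenerate normal or stable limit, then the local limit theorem follows under a tail condition on the return times. No aperiodicity, Diophantine or spectral gap assumption is needed. Diffusive planar extensions are ergodic, while extensions with $d\ge3$ are dissipative.

For intermittency maps we obtain a local form of the Huygens principle of Gottwald and Melbourne. We also find the exact range of dimensions in which the local limit theorem holds uniformly.

## 1 Introduction

A system with Euclidean symmetry can be written as a group extension [NMA]. A map $f$ governs the shape of a pattern, and a cocycle with values in the Euclidean group moves the pattern through space. The central limit theorem (CLT) for this motion is known when $f$ is Axiom A [FMT03]. Gottwald & Melbourne [GM16] proved it for nonuniformly expanding maps, including weakly chaotic examples where the rotations suppress superdiffusion. This is one half of their Huygens principle [GM13], which predicts diffusion in even dimensions and superdiffusion in odd dimensions.

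These results describe the motion on large scales. They do not say how likely the pattern is to be found in a given bounded region, or whether the extension is ergodic or mixing. For that one needs a local limit theorem (LLT).

For abelian groups there is an extensive theory, see for example [AD, Go05, DN, MPT]. For noncompact nonabelian groups much less is available. Gomez & Terhesiu [GT] recently treated $\mathbb Z/2\mathbb Z\ltimes\mathbb Z^d$, whose irreducible representations have dimension at most two. The relevant representations of the Euclidean group are infinite-dimensional, and the usual perturbation theory for transfer operators does not apply. Even for independent random isometries, the general LLT was obtained only by Varjú [V]. Conze & Guivarc'h [CG, Section 5] asked about the LLT for motion groups and about replacing independence by a Gibbs measure.

Our main result, Theorem 1.5, shows that for Euclidean extensions the global limit law implies the local one. To our knowledge it is the first LLT on the Euclidean group for Hölder cocycles over chaotic maps.

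**Remark 1.1.** Several ingredients come from earlier work. The representations in Section 2 were used by Kazhdan [K] and Guivarc'h [Gu76]. The idea of a contraction rate that depends on the regularity of the vector is due to Varjú [V]; finer results for independent steps are in [LV, DH]. Lemma 2.1 is a version of the Solovay–Kitaev argument, close to [D, Appendix A]; see also [Ku]. Conditioning so as to create independence is in the spirit of the Bourgain–Kontorovich–Magee appendix to [MOW].

In the plane, recurrence alone follows from the CLT [C, S]. For uniformly hyperbolic maps, recurrence and ergodicity of noncompact extensions were studied by Guivarc'h [Gu89], and there our contribution is the local asymptotics.

Throughout, $G$ is a closed connected subgroup of $\mathrm{SO}(d)$ that fixes no nonzero vector, with Haar probability measure $\nu$. Let $\Gamma=G\ltimes\mathbb R^d$, with product $(g,p)(g',p')=(gg',p+gp')$ and Haar measure $\nu\times\mathrm{Leb}$. Given a map $f$ preserving a probability measure $\mu$ on $X$ and a cocycle $\xi=(h,v):X\to\Gamma$, set
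$$f_\xi(x,s)=(fx,s\xi(x)),\qquad f_h(x,g)=(fx,gh(x)),\qquad \xi_n=\xi\,(\xi\circ f)\cdots(\xi\circ f^{n-1})=(h_n,v_n).$$
The displacement $\phi_n(x,g)=gv_n(x)$ is the Birkhoff sum of $\phi(x,g)=gv(x)$ under $f_h$.

Suppose that $B_n^{-1}\phi_n\to_d Z$ on $(X\times G,\mu\times\nu)$, where $Z$ has density $\rho$. We say that *the LLT holds for $u,u':X\to\mathbb R$* if, for every $\psi\in C_c(\Gamma)$,
$$B_n^d\int_X u\,(u'\circ f^n)\,\psi(h_n,v_n-z)\,d\mu-\rho(z/B_n)\int u\,d\mu\int u'\,d\mu\int_\Gamma\psi\ \to\ 0 \tag{1.1}$$
uniformly in $z\in\mathbb R^d$.

### 1.1 Intermittency maps

We begin with the maps of [LSV]. For $\gamma\in(0,1)$, let
$$f(x)=x(1+2^\gamma x^\gamma)\ \text{ on }[0,\tfrac12],\qquad f(x)=2x-1\ \text{ on }Y=(\tfrac12,1],$$
with absolutely continuous invariant probability measure $\mu$. Take $G=\mathrm{SO}(d)$ with $d\ge2$. Assume that $\xi$ is Lipschitz and that $f_h$ is mixing.

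Let $v_*$ be the orthogonal projection of $v(0)$ onto the space of vectors fixed by $h(0)$. Typically $v_*=0$ for even $d$ and $v_*\ne0$ for odd $d$. There are three regimes.

| Regime | $\alpha$ | $B_n$ | $Z$ |
|---|---|---|---|
| $\gamma<\frac12$ or $v_*=0$ | $2$ | $n^{1/2}$ | normal |
| $\gamma=\frac12$, $v_*\neq0$ | $2$ | $(n\log n)^{1/2}$ | normal |
| $\gamma>\frac12$, $v_*\ne0$ | $1/\gamma$ | $n^\gamma$ | isotropic $\alpha$-stable |

The first limit law is [GM16, Theorems 1.3 and 1.6], and in that case we assume that the variance is positive. The other two are predicted in [GM16, Conjecture 1.7]. We need them only as input, and Appendix A verifies them for Lipschitz cocycles.

**Theorem 1.2.** *In this setting the following hold.*

*(a) The LLT holds for all Hölder $u:Y\to\mathbb R$ and all $u'\in L^\infty(Y)$, both extended by zero, if and only if $d<\alpha(1+1/\gamma)$.*

*(b) If $v_*\ne0$ and $d<\alpha(2+1/\gamma)$, then there is $c>0$ such that (1.1) holds for these $u,u'$ uniformly in $|z|\le cn$.*

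*(c) If $d=\alpha=2$, then $f_\xi$ is conservative and ergodic. In all other cases $|v_n|\to\infty$ almost everywhere.*

In the two physical dimensions there is no restriction on $\gamma$, and we obtain a local Huygens principle.

**Corollary 1.3.** *Let $\gamma\in(\frac12,1)$. Then, with positive constants $c_2,c_3$,*
$$\mu\big(x\in Y\cap f^{-n}Y:\ |v_n(x)|\le1\big)\sim\begin{cases}c_2\,n^{-1},& d=2,\ v_*=0,\\ c_3\,n^{-3\gamma},& d=3,\ v_*\ne0.\end{cases}$$

**Remark 1.4.** (a) When $v_*=0$, the LLT holds for $d=2$ and $d=4$ whatever the value of $\gamma$. For $d\ge6$ it fails throughout the range $\gamma\ge\frac12$, even though the CLT holds.

(b) For $d\ge3$, mixing of $f_h$ is equivalent to ergodicity. For $d=2$ it excludes only those $h$ with a nonzero power cohomologous to a constant. Both statements use the fact that weakly mixing compact group extensions of mixing maps are mixing [R]. On the typicality of ergodicity and of positive variance, see [FMT05, NMA].

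### 1.2 Extensions of nonuniformly expanding maps

We use the definition in [GM16, Section 1.2]. The space $X$ is a bounded metric space, and $Y\subset X$ has a countable partition $\mathcal A$. There is an integrable return time $r:Y\to\mathbb Z^+$, constant on each $a\in\mathcal A$.

The map $F=f^r$ sends each $a$ bijectively onto $Y$ and is uniformly expanding. Its inverse branches have uniformly Hölder log Jacobians. Moreover $\operatorname{dist}(f^ly,f^ly')\le C\operatorname{dist}(Fy,Fy')$ for $y,y'\in a$ and $0\le l<r(a)$.

Let $\mu_Y$ be the absolutely continuous $F$-invariant probability measure and let $\bar r=\int r\,d\mu_Y$. The Young tower [Y] is $\Delta=\{(y,l):0\le l<r(y)\}$, with invariant measure $\mu_Y\times\text{counting}/\bar r$. It projects onto $(X,f,\mu)$ by $(y,l)\mapsto f^ly$. Let $\xi$ be Hölder. We make two assumptions.

**(H1)** The extension of the tower map to $\Delta\times G$ by $h$ is mixing.

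**(H2)** $B_n^{-1}\phi_n\to_d Z$, where $B_n$ is regularly varying of index $1/\alpha$ with $\alpha\in(1,2]$, and $Z$ has an integrable characteristic function and a positive density $\rho$.

If $r$ is the first return time to $Y$, then (H1) is equivalent to mixing of $f_h$, since the two systems have the same natural extension. Nondegenerate normal laws and isotropic stable laws are allowed in (H2). In particular, (H2) holds in the situation of [GM16, Theorem 1.10] whenever the covariance matrix is nonsingular.

**Theorem 1.5.** *Assume (H1) and (H2).*

*(a) If $r\in L^{d+1}$, then the LLT holds for all Hölder $u$ and all $u'\in L^\infty(\mu)$.*

*(b) Suppose that $r$ is the first return time, and let $q>d/\alpha$. Assume that $r\in L^q$, or else that $q\ge2$ and $\mu_Y(r=n)=O(n^{-q})$. Then the LLT holds for all Hölder $u:Y\to\mathbb R$ and all $u'\in L^\infty(Y)$.*

**Theorem 1.6.** *Assume (H1) and (H2).*

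*(a) If $\sum B_n^{-d}<\infty$, in particular if $d\ge3$, then $|v_n|\to\infty$ almost everywhere.*

*(b) If $\sum B_n^{-d}=\infty$ and $r\in L^q$ for some $q>1$, then $f_\xi$ is conservative and ergodic. Moreover, set $A_n=\rho(0)\sum_{j\le n}B_j^{-d}$. If $\Psi\ge0$ has integral one on $X\times\Gamma$, then $A_n^{-1}\sum_{j<n}\Psi\circ f_\xi^j$ converges to a standard exponential law, with respect to any absolutely continuous probability measure.*

Thus a diffusive planar pattern spends a time of order $\log n$ in any given disc up to time $n$.

**Remark 1.7.** We prove more than Theorem 1.5. Theorem 5.1 is a pointwise statement for the transfer operator, and it holds at every polynomial scale $n^{-b}$ when $r$ has all moments. On the other hand, we do not treat flows, or groups $G$ with nonzero fixed vectors.

### 1.3 Application to Axiom A diffeomorphisms

**Theorem 1.8.** *Let $X$ be a mixing hyperbolic basic set, $\mu$ the equilibrium state of a Hölder potential, and $\xi$ a Hölder cocycle. Suppose that $f_h$ is mixing and that the covariance matrix $\Sigma$ in the CLT [FMT03] is nonsingular. Then for all $\Psi,\Psi'\in C_c(X\times\Gamma)$,*
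$$\lim_{n\to\infty}n^{d/2}\int\Psi\,(\Psi'\circ f_\xi^n)=(2\pi)^{-d/2}(\det\Sigma)^{-1/2}\int\Psi\int\Psi'.$$
*If $d=2$, then $f_\xi$ is conservative and ergodic. If $d\ge3$, then $|v_n|\to\infty$ almost everywhere.*

The paper is organised as follows. In Section 2, we show that a random isometry contracts Fourier transforms as soon as its law charges finitely many prescribed balls. In Section 3, we show that long orbit segments have this property after rescaling. In Section 4, we make many such segments conditionally independent without changing the total time. Theorems 1.5 and 1.6 are proved in Section 5, Theorem 1.8 in Section 6, and Theorem 1.2 in Section 7.

**Notation.** Both $a\ll b$ and $a=O(b)$ mean that $|a|\le Cb$. Constants never depend on the time $n$, the base point $y$ or the frequency $\omega$.

## 2 Contraction estimates for random isometries

Write $e$ for the identity of $\Gamma$, and $p(s)$ for the translation part of $s\in\Gamma$. Note that $|p(s^{-1})|=|p(s)|$ and $|p(st)|\le|p(s)|+|p(t)|$. The metric $\operatorname{dist}((g,p),(g',p'))=\|g-g'\|+|p-p'|$, with $\|\cdot\|$ the operator norm, is left invariant. It satisfies
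$$\operatorname{dist}(st,s't)\le(1+|p(t)|)\operatorname{dist}(s,s').\tag{2.1}$$

**Lemma 2.1.** *For each $\kappa>0$ there are a finite set $S_0\subset\Gamma$ and constants $\delta_0,C>0$ with the following property. Suppose that $S\subset\Gamma$ meets the $\delta_0$-ball about every point of $S_0$. Then for all $\epsilon\in(0,1]$ and $|p|\le1$, some word of length at most $C\epsilon^{-\kappa}$ in $S\cup S^{-1}$ lies within $\epsilon$ of $(I,p)$.*

**Proof.** The commutator subgroup $G'$ of $G$ is closed, connected and semisimple (possibly trivial). Since $G$ fixes no nonzero vector, the commutators $[(g,0),(I,p)]=(I,gp-p)$ generate all translations. Hence the commutator subgroup of $\Gamma$ is $\Gamma'=G'\ltimes\mathbb R^d$. In the same way, since $G$ is connected, the Lie algebra $\mathfrak n$ of $\Gamma'$ satisfies $[\operatorname{Lie}\Gamma,\mathfrak n]=\mathfrak n$.

Let $E_1,\dots,E_k$ be a basis of $\operatorname{Lie}\Gamma$ and let $\sigma>0$ be small. Until $\sigma$ is fixed, constants do not depend on it. Suppose that $s_i\in S$ lies within $\sigma^2$ of $\exp(\sigma E_i)$. For $\mathbf X=(X_1,\dots,X_k)\in\mathfrak n^k$, define
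$$A\mathbf X=\sum_i(\operatorname{Ad}s_i-1)X_i=\sigma\sum_i[E_i,X_i]+O(\sigma^2|\mathbf X|).$$
Then $A:\mathfrak n^k\to\mathfrak n$ has a right inverse of norm $O(1/\sigma)$. Also, for small $\mathbf X$,
$$\prod_i[s_i,\exp X_i]=\exp\big(A\mathbf X+O(|\mathbf X|^2)\big).$$

Let $\mathcal K=\{s\in\Gamma':|p(s)|\le1\}$. Let $\ell(\epsilon)\ge1$ be least such that every point of $\mathcal K$ is within $\epsilon$ of a word that lies in $\Gamma'$ and has length at most $\ell(\epsilon)$. We claim that, for some constant $C_1$,
$$\ell(C_1\sigma\epsilon)\le(4k+1)\,\ell(\epsilon)\qquad\text{for }\epsilon\le\sigma^3.$$

Given $s\in\mathcal K$, choose such a word $t$ within $\epsilon$ of $s$. Then $t^{-1}s=\exp X$ with $X\in\mathfrak n$ and $|X|\ll\epsilon$. Solve $A\mathbf X=X$ with $|\mathbf X|\ll\epsilon/\sigma$. Each $\exp X_i$ lies in $\mathcal K$, so it is approximated by a word $\exp X_i'$ of length at most $\ell(\epsilon)$, with $X_i'\in\mathfrak n$ and $|X_i'-X_i|\ll\epsilon$. Then
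$$\prod_i[s_i,\exp X_i']=\exp\big(X+O(\sigma\epsilon)+O(\epsilon^2/\sigma^2)\big)=\exp\big(X+O(\sigma\epsilon)\big).$$
Multiplying on the left by $t$ gives a word in $\Gamma'$ within $O(\sigma\epsilon)$ of $s$. Its length is at most $\ell(\epsilon)+k(2\ell(\epsilon)+2)$, which proves the claim.

Now fix $\sigma$ so small that $(4k+1)(C_1\sigma)^\kappa\le1$. Iterating the claim gives $\ell(\epsilon)\ll\ell(\sigma^3)\epsilon^{-\kappa}$. Finally, choose a finite $\frac12\sigma^3$-dense subset of $\mathcal K$ and write its elements as products of commutators. Let $S_0$ consist of the entries of these commutators and the elements $\exp(\sigma E_i)$. If $\delta_0\le\sigma^2$ is small enough, then by continuity $\ell(\sigma^3)$ is bounded independently of $S$. ∎

For $\omega\in\mathbb R^d$, define a unitary representation of $\Gamma$ on $L^2(G)$ by
$$(\pi_\omega(g,p)\varphi)(g_0)=e^{i\omega\cdot g_0p}\,\varphi(g_0g).$$
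We measure the regularity of $\varphi$ by the seminorm
$$[\varphi]=\sup_{g\ne I}\|g-I\|^{-1/4}\,\|\varphi(\cdot\,g)-\varphi\|_2.$$
The quantity $\|g-I\|$ is invariant under conjugation, and $|e^{it}-1|\le\min\{|t|,2|t|^{1/4}\}$. Therefore
$$[\pi_\omega(s)\varphi]\le[\varphi]+2\big(|\omega||p(s)|\big)^{1/4}\|\varphi\|_2,\tag{2.2}$$
$$\|\pi_\omega(s)\varphi-\varphi\|_2\le[\varphi]\epsilon^{1/4}+|\omega|\epsilon\|\varphi\|_2\qquad\text{if }\operatorname{dist}(s,e)\le\epsilon.\tag{2.3}$$
For a probability measure $\lambda$ on $\Gamma$, write $\pi_\omega(\lambda)=\int\pi_\omega(s)\,d\lambda(s)$.

**Lemma 2.2.** *For each $\kappa>0$ there are a finite set $S_1\subset\Gamma$ and $\delta>0$ with the following property. Suppose that $\lambda$ gives mass at least $c_0>0$ to the $\delta$-ball about every point of $S_1$. If $1\le|\omega|\le N$ and $[\varphi]\le N\|\varphi\|_2$, then*
$$\|\pi_\omega(\lambda)\varphi\|_2\le(1-cN^{-\kappa})\|\varphi\|_2,$$
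*where $c>0$ depends only on $G$, $\kappa$ and $c_0$.*

**Proof.** Apply Lemma 2.1 with exponent $\kappa/8$, and let $S_1=S_0\cup\{e\}$. Suppose that $\|\varphi\|_2=1$. Set $\bar\varphi=\pi_\omega(\lambda)\varphi$ and
$$\beta^2=1-\|\bar\varphi\|_2^2=\int\|\pi_\omega(s)\varphi-\bar\varphi\|_2^2\,d\lambda(s).$$
For each $s\in S_1$ there is $t_s$ within $\delta$ of $s$ such that $\|\pi_\omega(t_s)\varphi-\bar\varphi\|_2\le\beta c_0^{-1/2}$.

If $\delta$ is small, then Lemma 2.1 applies to $S=\{t_e^{-1}t_s:s\in S_0\}$. Each element of $S\cup S^{-1}$ moves $\varphi$ by at most $2\beta c_0^{-1/2}$. By Lemma 2.1 and (2.3), for all $\epsilon\in(0,1]$ and $|p|\le1$,
$$\|\pi_\omega(I,p)\varphi-\varphi\|_2\le C\beta\epsilon^{-\kappa/8}+2N\epsilon^{1/4}.$$

On the other hand, there is $c_1\in(0,1]$ such that the average of $|e^{i\omega'\cdot p}-1|^2$ over $|p|\le1$ is at least $c_1^2$ whenever $|\omega'|\ge1$. Hence the left-hand side is at least $c_1$ for some $p$. Taking $\epsilon=(c_1/4N)^4$ gives $\beta^2\gg N^{-\kappa}$. ∎

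## 3 Limit laws and moment estimates on the tower

In Sections 3–5 we assume (H1) and (H2), and we work on the tower. We write $f,\mu,\xi$ for the lifted objects and identify $Y$ with the base. The conclusions of Theorems 1.5 and 1.6 pass from $\Delta$ to its factor $X$.

We may suppose that $B_n\ge1$ is nondecreasing. By Potter's bounds, for each $\alpha'<\alpha$,
$$B_n/B_m\ll(n/m)^{1/\alpha'}\qquad(n\ge m).\tag{3.1}$$
In particular $B_n/B_m\ll n/m$.

Call the elements of $\mathcal A$ *letters*. Let $d_\theta(y,y')=\theta^k$, where $k$ is the number of initial letters shared by the $F$-itineraries of $y$ and $y'$. Use this metric on each level of $\Delta$, and put distinct levels at distance one. For $\theta$ close to $1$, the given Hölder functions lift to bounded Lipschitz functions on $\Delta$.

A word $w=a_k\cdots a_1$ determines an inverse branch $y\mapsto wy$ of $F^k$, with image $[w]$ and $\mu_Y$-Jacobian $J_w(y)$. Put $r(w)=\sum_ir(a_i)$ and $\Xi_w(y)=\xi_{r(w)}(wy)$. Then
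$$J_{ww'}(y)=J_w(w'y)J_{w'}(y),\qquad \Xi_{ww'}(y)=\Xi_w(w'y)\,\Xi_{w'}(y).$$
Bounded distortion gives constants $C,D$ such that
$$J_w(y)\le e^{Cd_\theta(y,y')}J_w(y')\le DJ_w(y'),\qquad J_w(y)\le D\mu_Y[w].\tag{3.2}$$

For $y\in Y$, let $\mathbb P_y$ be the law of random letters $a_1,a_2,\dots$ with $\mathbb P_y(a_k\cdots a_1=w)=J_w(y)$. Set
$$R_k=r(a_k\cdots a_1),\qquad k_n=\min\{k:R_k\ge n\},\qquad x_{-n}=(a_{k_n}\cdots a_1y,\ R_{k_n}-n).$$
Then $(x_{-n})$ is a random backward orbit of $y$, and $\mathbb E_yR_k\le D\bar rk$. Write
$$\zeta_n=(g_n,p_n)=\xi(x_{-n})\cdots\xi(x_{-1}).$$
The transfer operator $L$ of the tower map satisfies
$$L^n\big(u\,\psi(\xi_n)\big)(y)=\mathbb E_y[u(x_{-n})\psi(\zeta_n)].\tag{3.3}$$
We often use the Markov property: given $a_k\cdots a_1=w$, the remaining letters have law $\mathbb P_{wy}$.

Suppose that the same letters are used from two starting points $y,y'$, producing $\zeta_n$ and $\zeta_n'$. The $i$th points of the two backward orbits are at distance $\theta^{k_i}d_\theta(y,y')$. By (2.1), changing the $i$th factor from the right magnifies the error by $O(i)$. Hence
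$$\operatorname{dist}(\zeta_n,\zeta_n')\ll\tau\,d_\theta(y,y'),\qquad \tau=\sum_{k\ge1}\theta^kR_k^2.\tag{3.4}$$
Since $\mathbb E_y\tau^{1/2}\le\sum_k\theta^{k/2}\mathbb E_yR_k\ll1$, we have $\mathbb P_y(\tau>t)\ll t^{-1/2}$. For a finite word $w$, let $\tau(w)$ denote the corresponding finite sum. Then $\operatorname{dist}(\Xi_w(y),\Xi_w(y'))\ll\tau(w)d_\theta(y,y')$.

**Proposition 3.1.** *The laws of $p_n/B_n$ under $\mathbb P_y$ are tight, uniformly in $n$ and $y$. If $u\ge0$ is bounded and Lipschitz on $\Delta$, and $\psi$ is bounded and continuous on $\Gamma$, then uniformly in $y$,*
$$\mathbb E_y\big[u(x_{-n})\,\psi(g_n,p_n/B_n)\big]\to\int u\,d\mu\int\psi(g,p)\rho(p)\,d\nu(g)\,dp.$$

**Proof.** By (H2) and (3.3), there is a function $\epsilon(t)\to0$ such that $\int_Y\mathbb P_y(|p_n|>tB_n)\,d\mu_Y\le\epsilon(t)$ for all $n$. For each $n$ and $t$, the same bound holds at some point $y'$. By (3.2) and (3.4), $\mathbb P_y(|p_n|>2tB_n)\ll\epsilon(t)+t^{-1/2}$ for all $y$. This proves tightness.

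Let $T=f_h$ on $\Delta\times G$, with transfer operator $\hat L$. Fix $\omega$ and a bounded Lipschitz function $U$ on $\Delta\times G$, and put $e_n=\exp(i\omega\cdot\phi_n/B_n)$. On $Y\times G$,
$$\Psi_n(y,g):=\hat L^n(Ue_n)(y,g)=\mathbb E_y\big[U(x_{-n},gg_n^{-1})\exp(i\omega\cdot gg_n^{-1}p_n/B_n)\big].$$
By (3.2), (3.4) and tightness, the functions $\Psi_n$ are uniformly equicontinuous.

*Weak convergence of $\Psi_n$ to a constant $c$ implies uniform convergence.* Cylinders have positive measure and $G$ is compact. So equicontinuity gives $\epsilon_k\to0$ such that $\limsup_n\sup_{[w]\times G}|\Psi_n-c|\le\epsilon_k$ for every word $w$ of length $k$.

By the Markov property, tightness and $B_{n-1}\sim B_n$, the event $\{a_k\cdots a_1=w\}$ contributes $J_w(y)\Psi_{n-r(w)}(wy,g')+o(1)$ to $\Psi_n(y,g)$. Here $g'\in G$, and the error is uniform in $(y,g)$. This contribution is also $O(\mu_Y[w])$. Summing over $w$ by dominated convergence gives $\limsup_n\sup|\Psi_n-c|\le\epsilon_k$, as required.

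*Weak convergence holds.* For $\omega=0$ this is (H1). Hence $\hat L^nU\to\int U$ uniformly on each level, and so in $L^1$. For general $\omega$ we follow Eagleson [E]. Since $\phi$ is bounded, $|e_n-e_n\circ T^k|_\infty\to0$ for each fixed $k$. Thus for bounded $U'$,
$$\limsup_n\Big|\int\Big(U-\int U\Big)e_n\,U'\circ T^n\Big|\le|U'|_\infty\Big\|\hat L^kU-\int U\Big\|_1,$$
and the right-hand side tends to zero as $k\to\infty$. Also, by invariance,
$$\int e_n\,U'\circ T^n=\int e_n\Big(\frac1k\sum_{i<k}U'\circ T^i\Big)\circ T^n+o(1).$$
By the mean ergodic theorem and (H2), this tends to $\mathbb Ee^{i\omega\cdot Z}\int U'$.

It follows that $\Psi_n\to\mathbb Ee^{i\omega\cdot Z}\int U$ uniformly. Take $g=I$ and $U(x,g)=u(x)\chi(g)$. We find that the law of $(g_n^{-1},g_n^{-1}p_n/B_n)$, weighted by $u(x_{-n})$, converges to $(\int u)\,\nu\times\rho\,dp$ along any sequence of starting points. Finally, $\rho$ is $G$-invariant because $\phi_n$ is equivariant. So the limit is preserved by the map $(g,p)\mapsto(g^{-1},g^{-1}p)$, and the result follows. ∎

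**Proposition 3.2.** *Let $p_m^*=\max_{k\le m}|p_{R_k}|$. Then $\mathbb E_y(p_m^*/B_m)^{1/4}\ll1$, uniformly in $m$ and $y$.*

**Proof.** By tightness, there is $t$ such that $\mathbb P_y(|p_{n'}|>tB_n)\le\frac14$ for all $y$ and all $n'\le n$. We use Ottaviani's argument. Stop at the first $k$ with $|p_{R_k}|>2tB_n$. If $R_k\le n$, then $|p_n|>tB_n$ with conditional probability at least $\frac34$. Hence such a $k$ with $R_k\le n$ exists with probability at most $\frac13$.

Given an integer $M\ge1$, let $n=\lceil6D\bar rMm\rceil$, so that $\mathbb P_y(R_{Mm}>n)\le\frac16$. With probability at least $\frac12$, we then have $|p_{R_k}|\le2tB_n$ for all $k\le Mm$. On this event, the displacement within each of $M$ consecutive blocks of $m$ letters is at most $4tB_n$. By the Markov property,
$$\sup_y\mathbb P_y(p_m^*\le4tB_n)^M\ge\tfrac12.$$
So $\mathbb P_{y'}(p_m^*>4tB_n)\le1/M$ for some $y'$. Since $B_n\ll MB_m$, (3.2) and (3.4) give $\mathbb P_y(p_m^*>CM^2B_m)\ll1/M$ for all $y$. The moment bound follows. ∎

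Next we estimate the probability of making few returns to $Y$. Fix $\epsilon_0\in(0,\frac12)$, and let $\Omega_n$ be the event that $r(a_k)\le(1-\epsilon_0)n$ for all $k\le k_n$.

**Proposition 3.3.** *(a) If $r\in L^q$ with $q\ge1$, then $\mathbb P_y(k_n\le k)\ll(k/n)^q$.*

*(b) If $\mu_Y(r=n)\ll n^{-q}$ with $q\ge2$, then*
$$\mathbb P_y(x_{-n}\in Y,\ k_n\le k)\ll(k/n)^q,\qquad \mathbb P_y(x_{-n}\in Y,\ k_n\le k,\ \Omega_n)\ll(k/n)^{q+1}.$$

**Proof.** Part (a) follows from $\{k_n\le k\}=\{R_k\ge n\}$ and $\mathbb E_yR_k^q\le Dk^q\int r^q\,d\mu_Y$.

For (b), we may suppose that $k\le n$. The event in question is that $R_i=n$ for some $i\le k$. Let $M=\lceil q\rceil+1$.

Suppose first that $r(a_1),\dots,r(a_i)\le n/2M$. Cut the sequence of letters each time the return time accumulated since the previous cut reaches $n/2M$. This produces at least $M$ pieces, each with at most $k$ letters. By the Markov property and (a) with exponent one, the probability of this is $O((k/n)^M)$.

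Otherwise $a_i\cdots a_1=waw'$, where $r(a)=n-r(w)-r(w')>n/2M$. Such a word has probability at most $D^3\mu_Y[w]\mu_Y(a)\mu_Y[w']$. The sum over $a$ is $O(n^{-q})$. The sum over $w,w'$ of given lengths is at most one, and there are at most $k^2$ choices of lengths. The total is $O(k^2n^{-q})$, which is $O((k/n)^q)$.

On $\Omega_n$ we also have $r(w)+r(w')\ge\epsilon_0n$. By Markov's inequality, the sum over $w,w'$ of given lengths is then $O(k/n)$. ∎

## 4 Fourier estimates for Euclidean extensions

The next theorem is the main step. It says that the Fourier transform decays faster than any power, apart from the contribution of orbits that rarely return to $Y$.

**Theorem 4.1.** *Let $\epsilon\in(0,\frac14)$ and $K,b\ge1$. There is an integer $m_0\ge2$ with the following property. For $\omega\ne0$, define*
$$m=m(\omega)=\min\{m\ge m_0:B_m|\omega|\ge1\}.$$
*Let $u$ be bounded and Lipschitz on $\Delta$, and let $\chi$ be Lipschitz on $G$. Then for $n\ge m$, $|\omega|\le n^b$ and $y\in Y$,*
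$$\big\|\mathbb E_y[u(x_{-n})\,\pi_\omega(\zeta_n)\chi]\big\|_2\ll\mathbb P_y\big(u(x_{-n})\ne0,\ k_n\le Cm(n/m)^{2\epsilon}\big)+(m/n)^K.\tag{4.1}$$
*If $m\le n/2$, the same holds with $u(x_{-n})$ replaced by $1_{\Omega_n}u(x_{-n})$ on both sides.*

**Proof.** We may suppose that $|u|_\infty\le1$ and $|\chi|_\infty\le1$.

*Step 1: choice of constants.* Set
$$K_1=K/\epsilon,\qquad K_2=K_1+2+b/\epsilon,\qquad K_3=K_1+K_2.$$
Take $S_1$ and $\delta$ from Lemma 2.2 with $\kappa=1/(2K_3)$. Choose $M$ such that $\mathbb P_y(\tau\le M)\ge\frac12$ for all $y$. Fix $y_*\in Y$, and choose a cylinder $Y_*\ni y_*$ so small that
$$\operatorname{dist}\big(\Xi_{w'}(y_*)^{-1}\Xi_{w'}(y'),\,e\big)\le\frac{\delta}{2(1+\delta+\max_{s\in S_1}|p(s)|)}\quad\text{for }y'\in Y_*,\ \tau(w')\le M.\tag{4.2}$$

Since $\rho>0$, Proposition 3.1 provides $m_0$ and $c_0>0$ such that for all $m\ge m_0$, $y\in Y$ and $s\in S_1$,
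$$\mathbb P_y(x_{-m}\in Y)\ge\frac1{2\bar r},\qquad \mathbb P_y\Big(x_{-m}\in Y_*,\ \operatorname{dist}\big((g_m,p_m/B_m),s\big)<\tfrac\delta2\Big)\ge c_0.\tag{4.3}$$

Now let $m=m(\omega)$ and $j=\lceil(n/m)^\epsilon\rceil$. Let $\ell$ be least with $\theta^\ell\le n^{-K-b-2}$. Then $j^{-K_1}\le(m/n)^K$ and $\ell\ll n^\epsilon\le mj$. Considering the cases $m>m_0$ and $m=m_0$ separately, and using (3.1), we obtain
$$1\le B_m|\omega|\ll j^{b/\epsilon},\qquad B_{m+\ell}|\omega|\ll j^{1+b/\epsilon}.\tag{4.4}$$

*Step 2: rounds.* Read the letters $a_1,a_2,\dots$ in $j$ rounds. In round $i$, first read letters until their total return time is at least $m$, obtaining a word $w_i$. Then read $\ell$ more letters, obtaining a word $w_i'$. The sequence of letters thus takes the form
$$\cdots\,w_j'w_j\cdots w_1'w_1.$$
Each round has at most $m+\ell$ letters. Let $n'=\sum_{i\le j}r(w_i'w_i)$.

If $n'\ge n$, then $k_n\le j(m+\ell)\ll m(n/m)^{2\epsilon}$. This event accounts for the first term in (4.1). It remains to estimate the contribution of $\{n'<n\}$.

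*Step 3: decoupling.* Put $\tilde y_0=y$ and $\tilde y_i=w_i'y_*$ for $i \ge 1$. For $i\ge1$, the point $\tilde y_i$ is within $\theta^\ell$ of the point actually reached after round $i$, and it does not depend on $w_i$.

Define a new law $\tilde{\mathbb P}$ on sequences of letters. Round $i$ is drawn according to $\mathbb P_{\tilde y_{i-1}}$, and the letters after round $j$ are drawn according to $\mathbb P_{\tilde y_j}$. By (3.2), $d\mathbb P_y/d\tilde{\mathbb P}=\exp O(j\theta^\ell)$.

Let $s_i=\Xi_{w_i'w_i}(\tilde y_{i-1})$. On $\{n'<n\}$, let $\tilde x$ and $\zeta'$ be the point and the cocycle obtained from $\tilde y_j$ after $n-n'$ backward steps, using the letters after round $j$. Each of the $n$ factors of $\zeta_n$ is within $O(\theta^\ell)$ of the corresponding factor of $\zeta's_j\cdots s_1$. By (2.1),
$$\operatorname{dist}(\zeta_n,\zeta's_j\cdots s_1)\ll n^2\theta^\ell.$$
Also $|u(x_{-n})-u(\tilde x)|\ll\theta^\ell$, and $s\mapsto\pi_\omega(s)\chi$ has Lipschitz constant $O(1+|\omega|)$. So, up to an error $O(n^{-K})$, the contribution of $\{n'<n\}$ is
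$$\tilde{\mathbb E}\big[1_{\{n'<n\}}\,u(\tilde x)\,\pi_\omega(\zeta')\,\pi_\omega(s_j)\cdots\pi_\omega(s_1)\chi\big].\tag{4.5}$$

Call round $i$ *good* if $r(w_i)=m$ and $\tau(w_i')\le M$. Let $\mathcal G$ be the $\sigma$-algebra that records:

- which rounds are good;
- all the words $w_i'$, and the words $w_i$ in rounds that are not good;
- all the letters after round $j$.

Then $n'$, $\tilde x$ and $\zeta'$ are $\mathcal G$-measurable. If $m\le n/2$, so is $\Omega_n\cap\{n'<n\}$, since the unrecorded letters have return time at most $m$. The rest of the proof therefore covers both versions of the theorem.

The $\tilde{\mathbb P}$-weight of the first $j$ rounds is $\prod_iJ_{w_i'w_i}(\tilde y_{i-1})$, and the points $\tilde y_i$ are $\mathcal G$-measurable. Hence the $s_i$ are conditionally independent given $\mathcal G$. With $Q_i=\tilde{\mathbb E}[\pi_\omega(s_i)\mid\mathcal G]$, the norm of (4.5) is at most
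$$\tilde{\mathbb E}\,\|Q_j\cdots Q_1\chi\|_2.\tag{4.6}$$

*Step 4: good rounds.* By (4.3), each round is good with probability at least $1/(4\bar r)$, given the previous rounds. So at least $j/(8\bar r)$ rounds are good, outside an event of probability $O(e^{-cj})$.

Suppose that round $i$ is good. The conditional law of $w_i$ is proportional to $J_{w_i'}(w\tilde y_{i-1})J_w(\tilde y_{i-1})$ on the set $\{w:r(w)=m\}$. By (3.2), it gives each such $w$ mass at least $D^{-1}J_w(\tilde y_{i-1})$.

Let $\mathcal D$ be the automorphism $(g,p)\mapsto(g,p/B_m)$ of $\Gamma$. Let $\lambda_i$ be the conditional law of
$$\mathcal D\big(\Xi_{w_i'}(y_*)^{-1}s_i\big)=\mathcal D\big(\Xi_{w_i'}(y_*)^{-1}\Xi_{w_i'}(w_i\tilde y_{i-1})\big)\;\mathcal D\big(\Xi_{w_i}(\tilde y_{i-1})\big).$$
By (4.2), (4.3) and (2.1), $\lambda_i$ gives mass at least $c_0/D$ to the $\delta$-ball about each point of $S_1$. Moreover,
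$$Q_i=\pi_\omega\big(\Xi_{w_i'}(y_*)\big)\,\pi_{B_m\omega}(\lambda_i).\tag{4.7}$$
The first factor is unitary, and Lemma 2.2 applies to the second.

*Step 5: iteration.* Let $\varphi_i=Q_i\cdots Q_1\chi$. The norms $\|\varphi_i\|_2$ are nonincreasing and at most one. By (2.2), $[\varphi_i]\le[\chi]+2\Theta$ for all $i$, where
$$\Theta=\sum_{i\le j}\tilde{\mathbb E}\big[(|\omega||p(s_i)|)^{1/4}\mid\mathcal G\big].$$
Proposition 3.2 and (4.4) give $\tilde{\mathbb E}\Theta\ll j(B_{m+\ell}|\omega|)^{1/4}\ll j^{2+b/\epsilon}$. Hence $\Theta\le j^{K_2}$ outside an event of probability $O(j^{-K_1})$.

Work outside the two exceptional events, and suppose that $\|\varphi_j\|_2>j^{-K_1}$. Then $[\varphi_i]\ll j^{K_3}\|\varphi_i\|_2$ for all $i$. By (4.4) and (4.7), Lemma 2.2 applies in every good round with $N=Cj^{K_3}$. It gives
$$\|\varphi_j\|_2\le(1-cj^{-1/2})^{j/(8\bar r)}\ll j^{-K_1}.$$
So in either case $\|\varphi_j\|_2\ll j^{-K_1}$. Therefore (4.6) is $O(j^{-K_1})=O((m/n)^K)$. ∎

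## 5 Local limit theorems for extensions of nonuniformly expanding maps

**Theorem 5.1.** *Let $u$ be bounded and Lipschitz on $\Delta$, let $b\ge0$, and let $q>d(b+1/\alpha)$. Assume one of the following:*

*(i) $r\in L^q$;*

*(ii) $u$ is supported in $Y$, $q\ge2$ and $\mu_Y(r=n)\ll n^{-q}$.*

*Then for every $\psi\in C_c(\Gamma)$, uniformly in $y\in Y$ and $z\in\mathbb R^d$,*
$$(n^bB_n)^d\,\mathbb E_y\big[u(x_{-n})\,\psi\big(g_n,n^b(p_n-z)\big)\big]-\rho(z/B_n)\int u\,d\mu\int\psi\ \to\ 0.\tag{5.1}$$
*In case (ii), if the factor $1_{\Omega_n}$ is inserted in the expectation, it suffices that $q+1>d(b+1/\alpha)$.*

**Proof.** We may suppose that $u\ge0$. First take $\psi(g,p)=\chi(g)\psi_0(p)$. Here $\chi$ is an entry of a finite-dimensional unitary representation $\varrho$ of $G$, and $\psi_0$ is continuous and integrable with compactly supported Fourier transform $\hat\psi_0$. The first term in (5.1) is then the corresponding entry of
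$$\frac{B_n^d}{(2\pi)^d}\int\hat\psi_0(n^{-b}\omega)\,e^{-i\omega\cdot z}\,\Phi_n(\omega)\,d\omega,\qquad\Phi_n(\omega)=\mathbb E_y\big[u(x_{-n})e^{i\omega\cdot p_n}\varrho(g_n)\big].$$

By Proposition 3.1 and dominated convergence, the region $|\omega|\le A/B_n$ contributes
$$\int u\,d\mu\int\psi\ \cdot\ (2\pi)^{-d}\int_{|\omega|\le A}e^{-i\omega\cdot z/B_n}\,\mathbb Ee^{i\omega\cdot Z}\,d\omega+o(1),$$
uniformly in $y$ and $z$. As $A\to\infty$, the last factor approaches $\rho(z/B_n)$ uniformly.

For the remaining frequencies, note that
$$\mathbb E_y[u(x_{-n})\pi_\omega(\zeta_n)\varrho](g)=\varrho(g)\,\Phi_n(g^{-1}\omega).\tag{5.2}$$
Choose $\epsilon$ such that $q'=q(1-2\epsilon)>d(b+1/\alpha)$. Apply Theorem 4.1 to the entries of $\varrho$, with $K=q$ and frequency exponent $b+1$. Together with Proposition 3.3, this gives
$$\int_G\|\Phi_n(g^{-1}\omega)\|\,d\nu(g)\ll(m(\omega)/n)^{q'}.$$
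The right-hand side depends only on $|\omega|$, and Lebesgue measure is $G$-invariant. So it suffices to estimate
$$B_n^d\int_{A/B_n<|\omega|\le Cn^b}(m(\omega)/n)^{q'}\,d\omega.$$

Choose $\alpha'<\alpha$ with $\alpha'q'>d$. Where $m(\omega)>m_0$ we have $B_m|\omega|\ll1$, so $m/n\ll(B_n|\omega|)^{-\alpha'}$ by (3.1). This region contributes $O(A^{d-\alpha'q'})$. The region where $m(\omega)=m_0$ contributes $O((n^bB_n)^dn^{-q'})$, which tends to zero. Letting $n\to\infty$ and then $A\to\infty$ proves (5.1) for these $\psi$.

To pass to $C_c(\Gamma)$, take any sequences $y_n,z_n$, and a subsequence along which $\rho(z_n/B_n)$ converges. The first term in (5.1) is the integral of $\psi$ against a positive measure $\lambda_n$ on $\Gamma$. Fix a strictly positive admissible $\psi_0$. Each function $e^{i\omega\cdot p}\psi_0(p)$ is also admissible. By Lévy's continuity theorem and the Peter–Weyl theorem, the finite measures $\psi_0\lambda_n$ converge weakly to the required multiple of $\psi_0\cdot(\nu\times\mathrm{Leb})$. Testing against $\psi/\psi_0$ gives (5.1).

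Finally, $\mathbb P_y(\Omega_n^c)\le Dn\,\mu_Y(r>n/2)\to0$. So inserting $1_{\Omega_n}$ does not affect the low frequencies. For $A$ and $n$ large, the other frequencies satisfy $m(\omega)\le n/2$. There, Theorem 4.1 and Proposition 3.3(b) allow us to replace $q$ by $q+1$. ∎

**Proof of Theorem 1.5.** For (b), take $b=0$ in Theorem 5.1, multiply by $u'(y)$, integrate over $Y$ and use (3.3).

For (a), apply Theorem 5.1(i) with $b=0$ and $q=d+1$. Put $\psi_z(g,p)=\psi(g,p-z)$. At a point $(y,l)\in\Delta$ with $l\le n$,
$$L^n\big(u\,\psi_z(\xi_n)\big)(y,l)=\mathbb E_y\big[u(x_{-(n-l)})\,\psi_z\big(\zeta_{n-l}\,\xi_l(y)\big)\big].\tag{5.3}$$
The function $s\mapsto\psi(s\,\xi_l(y))$ lies in $C_c(\Gamma)$, and it has the same integral as $\psi$ because $\Gamma$ is unimodular. So for each fixed $(y,l)$, Theorem 5.1 gives the required asymptotics for (5.3), uniformly in $z$.

Theorem 5.1 also gives $\mathbb P_y(|p_n-z|\le1)\ll B_n^{-d}$, uniformly in $y$ and $z$. Since $|p(\xi_l(y))|\ll l$, covering by unit balls shows that (5.3) is $O((1+l)^dB_n^{-d})$ for $l\le n/2$. The function $(1+l)^d$ is integrable on $\Delta$ because $r\in L^{d+1}$. For the same reason, $B_n^d\,\mu(l>n/2)\to0$. Now multiply (5.3) by $u'$, integrate, and apply dominated convergence. ∎

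**Proof of Theorem 1.6.** (a) Given $M>0$, choose an integrable $\psi_0\ge1_{\{|p|\le M\}}$ with $\hat\psi_0$ supported in the unit ball. By Fourier inversion and (5.2) with $\varrho$ trivial,
$$\mathbb P_y(x_{-n}\in Y,\ |p_n|\le M)\ll\int_{|\omega|\le1}\big\|\mathbb E_y[1_Y(x_{-n})\pi_\omega(\zeta_n)1]\big\|_2\,d\omega.$$

Apply Theorem 4.1 with $\epsilon=\frac18$ and $K=2$, and sum the integrand over $n$. The terms with $n<m$, and the terms $(m/n)^2$, contribute $O(m)$. The times $n$ with $x_{-n}\in Y$ are exactly the times $R_k$. So by Markov's inequality the remaining terms contribute at most
$$\sum_k\mathbb P_y\big(R_k\ge m(k/Cm)^4\big)\ll\sum_k\min\{1,(m/k)^3\}\ll m.$$
If $m(\omega)>k\ge m_0$, then $|\omega|<1/B_k$. Hence
$$\sum_n\mathbb P_y(x_{-n}\in Y,\ |p_n|\le M)\ll\int_{|\omega|\le1}m(\omega)\,d\omega\ll1+\sum_kB_k^{-d}<\infty.$$

By (3.3) and Borel–Cantelli, almost every point of $Y\times G\times\{|p|\le M/2\}$ returns to this set only finitely often. So $Y\times\Gamma$ lies in the dissipative part of $f_\xi$. Every orbit meets $Y\times\Gamma$, so $f_\xi$ is totally dissipative. Consequently $\sum_n\Psi\circ f_\xi^n<\infty$ almost everywhere for each integrable $\Psi\ge0$ [A, §1.1]. Taking $\Psi=1_{\{|p|\le M\}}$ for each $M$ shows that $|v_n|\to\infty$.

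(b) Divergence of the series forces $d=\alpha=2$, so Theorem 5.1(i) applies with $b=0$. Let $\mathcal L$ be the transfer operator of $f_\xi$. Let $\Psi(x,s)=u(x)\psi(s)$, with $u$ bounded and Lipschitz and $\psi\in C_c(\Gamma)$. Then
$$\mathcal L^n\Psi((y,l),s)=\mathbb E_y\big[u(x_{-(n-l)})\,\psi\big(s\,\xi_l(y)^{-1}\zeta_{n-l}^{-1}\big)\big].$$
By Theorem 5.1 and unimodularity, $B_n^2\mathcal L^n\Psi\to\rho(0)\int\Psi$ pointwise. Hence
$$A_n^{-1}\sum_{j<n}\mathcal L^j\Psi\to\int\Psi.\tag{5.4}$$

Fix such a function $\Psi_1\ge0$ with integral one. Then $\sum_j\mathcal L^j\Psi_1=\infty$ everywhere, so $f_\xi$ is conservative [A, §1.3]. By (5.4) and Hurewicz's ratio ergodic theorem [A, §2.2], every invariant set $W$ satisfies $\int_W\Psi=\int\Psi\int_W\Psi_1$. The functions $\Psi$ span a dense subspace of $L^1$, so $1_W$ is constant. Thus $f_\xi$ is ergodic.

Hurewicz's theorem now extends (5.4) almost everywhere to all $\Psi\in L^1$. That is, $f_\xi$ is pointwise dual ergodic, with slowly varying return sequence $A_n$. For such transformations, the Darling–Kac theorem [A, §§3.6–3.7] gives the exponential limit law. ∎

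## 6 Local limit theorems for extensions of Axiom A diffeomorphisms

**Proof of Theorem 1.8.** By [B], we may suppose that $X$ is a mixing two-sided subshift of finite type and that $\mu$ is a Gibbs measure. We use Sinai's reduction to the one-sided shift.

Let $x^*$ agree with $x$ in coordinates $i\ge0$, with a past that depends only on $x_0$. Put $\eta_n(x)=\xi_n(x)\xi_n(x^*)^{-1}$. By (2.1), for some $\theta<1$ we have $\operatorname{dist}(\eta_{n+1},\eta_n)\ll n\theta^n$. Similarly, $\operatorname{dist}(\eta_n(x),\eta_n(x'))\ll n^2\theta^n$ when $x$ and $x'$ agree for $|i|\le2n$. Hence $\eta=\lim\eta_n$ exists and is Hölder. The cocycle
$$\xi^+(x)=\eta(x)^{-1}\xi(x)\,\eta(fx)=\lim_n\xi_n(x^*)\,\xi_{n-1}((fx)^*)^{-1}$$
depends only on coordinates $i\ge0$.

The measure-preserving homeomorphism $(x,s)\mapsto(x,s\eta(x))$ conjugates $f_\xi$ to $f_{\xi^+}$. It changes displacements by a bounded amount, so it preserves both the hypotheses and the conclusions. We may therefore assume that $\xi=\xi^+$.

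The one-sided shift is nonuniformly expanding, with $Y$ a one-cylinder and $r$ its first return time, which has exponential tails. So Theorems 1.5(a) and 1.6 apply to it. For $\Psi=u\otimes\psi_1$ and $\Psi'=u'\otimes\psi_2$, the required asymptotic is (1.1) with $z=0$ and $\psi(t)=\int\psi_1(s)\psi_2(st)\,ds$. Positivity and uniform approximation extend it to all compactly supported continuous functions on the one-sided extension.

If $\Psi,\Psi'$ depend only on coordinates $i\ge-k$, then composing both with $f_\xi^k$ reduces to the one-sided case. A further approximation gives the general case. Finally, $f_\xi$ is the natural extension of its one-sided factor, and so inherits conservativity and ergodicity when $d=2$ [A, §3.1]. ∎

## 7 Local limit theorems for extensions of intermittency maps

We return to the setting of Subsection 1.1. Let $r$ be the first return time to $Y$, so that the letters are the intervals $Y_n=\{r=n\}$. Write $J_n$ and $(H_n,V_n)$ for the Jacobian $J_w$ and the cocycle $\Xi_w$ of the letter $Y_n$. Let $q=1+1/\gamma>2$.

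Let $y^{(j)}$ be the $j$th preimage of $y\in Y$ under the left branch of $f$. We use the standard estimate $(2y^{(j)})^\gamma=(\gamma j)^{-1}+O(j^{-2}\log j)$, and the fact that the invariant density is Lipschitz and bounded below on $Y$ [LSV, Go04]. By the chain rule, uniformly in $y$,
$$y^{(j)}\ll j^{-1/\gamma},\qquad\Big|\frac{dy^{(j)}}{dy}\Big|\ll j^{-q},\qquad J_n(y)\sim c(y)n^{-q},\tag{7.1}$$
where $c(y)$ is bounded above and away from zero.

**Lemma 7.1.** *(a) $|V_n(y)-V_n(y')|\ll|y-y'|$, uniformly in $n$.*

*(b) There is $g_\infty:Y\to G$ such that $n^{-1}H_n(y)^{-1}V_n(y)\to g_\infty(y)v_*$ uniformly in $y$.*

**Proof.** The cocycle $(H_n,V_n)(y)$ is the product $\xi(y')\,\xi(y^{(n-1)})\cdots\xi(y^{(1)})$, where $y'=\frac12(1+y^{(n-1)})$ for $n\ge2$. By (2.1) and (7.1), its Lipschitz constant is $O(\sum_jj^{1-q})=O(1)$. This proves (a).

For (b), put $\hat g_j=h(y^{(1)})^{-1}\cdots h(y^{(j)})^{-1}h(0)^j$. Then $\|\hat g_j-\hat g_{j-1}\|\ll y^{(j)}$, which is summable. So $\hat g_j$ converges uniformly to some $g_\infty(y)\in G$. Moreover,
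$$H_n^{-1}V_n=\sum_{j=1}^{n-1}\hat g_j\,h(0)^{-j}v(y^{(j)})+O(1)=g_\infty\sum_{j=1}^{n-1}h(0)^{-j}v(0)+o(n).$$
The Cesàro averages of $h(0)^{-j}v(0)$ converge to $v_*$. ∎

**Proof of Theorem 1.2.** Hypothesis (H1) holds because $r$ is a first return time. Hypothesis (H2) holds by [GM16] and Proposition A.1. Part (c) follows from Theorem 1.6. Since $\mu_Y(r=n)\ll n^{-q}$, the "if" statement in (a) follows from Theorem 1.5(b).

Conversely, suppose that $d\ge\alpha q$, so that $B_n^dn^{-q}\gg1$. Let $Y'\subset Y$ be an interval of length $\delta$, and take $u=1_Y$ and $u'=1_{Y'}$. The set $Y_n\cap f^{-n}Y'$ has measure $\gg n^{-q}\mu(Y')$. By Lemma 7.1(a), $v_n$ stays within $C\delta$ of some point $z_n$ on this set.

Choose $\psi\ge0$ equal to one on $G\times\{|p|\le C\delta\}$, with $\int\psi\ll\delta^d$. At $z=z_n$, the left-hand side of (1.1) is at least $(c-C'\delta^d)\mu(Y')$, where $c,C'>0$ do not depend on $n$ or $\delta$. For small $\delta$ this is positive, so the LLT fails.

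For (b), suppose that $x_{-n}\in Y$ and that $\Omega_n$ fails. Then one excursion has length greater than $(1-\epsilon_0)n$, and the others have total length less than $\epsilon_0n$. By Lemma 7.1(b), if $\epsilon_0$ is small and $n$ is large, then
$$|p_n|\ge\tfrac14|v_*|n-\epsilon_0|v|_\infty n\ge\tfrac15|v_*|n.$$
So for $|z|\le\frac16|v_*|n$ and large $n$, inserting $1_{\Omega_n}$ does not change the expectation in (5.1). The last statement of Theorem 5.1 now applies, since $q+1=2+1/\gamma>d/\alpha$. ∎

Corollary 1.3 follows from part (a) when $d=2$. It follows from part (b) when $d=3$, because $\alpha(2+\alpha)>3$ for $\alpha>1$.

## A Superdiffusive limit laws for intermittency maps

Here we verify (H2) in the last two regimes of Subsection 1.1. We combine the martingale decomposition from [GM16] with Jakubowski's principle of conditioning [J].

**Proposition A.1.** *If $\gamma\in[\frac12,1)$ and $v_*\ne0$, then $B_n^{-1}\phi_n\to_dZ$, where $\mathbb Ee^{i\omega\cdot Z}=e^{-c|\omega|^\alpha}$ with $\alpha=1/\gamma$ and $c>0$.*

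**Proof.** Let $(H,V)=\xi_r$ be the induced cocycle on $Y$, and let $M_HU(y)=\sum_aJ_a(y)H(ay)^{-1}U(ay)$. By [GM16, Lemma 2.5 and the proof of Lemma 3.2], $M_H$ has essential spectral radius less than one on $d_\theta$-Lipschitz functions, and $M_HV$ is such a function.

If $M_HU=U$, then $gU(y)$ is invariant for the ergodic induced extension on $Y\times G$. It is therefore constant, and so $U=0$. Hence there is a bounded $U$ with $(I-M_H)U=M_HV$. The function $\hat V=V+U-H\,(U\circ F)$ satisfies $M_H\hat V=0$.

Run the backward chain $y_k=a_k\cdots a_1y_0$, $\tilde g_k=\tilde g_{k-1}H(y_k)^{-1}$. It is stationary and ergodic when started from $\mu_Y\times\nu$. The variables $D_k=\tilde g_k\hat V(y_k)$ are martingale differences.

Read an orbit of length $n$ backwards from its endpoint, which lies at some level $l$ of the tower. We see that $\phi_n$ has the law of
$$\sum_{k\le k_n}D_k+O(1+l+R_{k_n}-n),$$
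where $(y_0,\tilde g_0)$ has an absolutely continuous law. The error is tight, since $\mathbb P_y(R_{k_n}-n>t)\le D\sum_{i\ge1}\mu_Y(r>t+i)$.

Put $E(t)=e^{it}-1-it$. The conditional expectation of $e^{i\omega\cdot D_k/B_n}$ given the first $k-1$ steps is $1+n^{-1}\Lambda_n(y_{k-1},\tilde g_{k-1})$, where
$$\Lambda_n(y,g)=n\sum_{j\ge1}J_j(y)\,E\big(\omega\cdot gW_j(y)/B_n\big),\qquad W_j=H_j^{-1}V_j+O(1).$$
Since $|E(t)|\ll\min\{|t|,t^2\}$ and $|W_j|\ll j$, (7.1) shows that the $\Lambda_n$ are uniformly bounded.

Write $\beta=\omega\cdot g\,g_\infty(y)v_*$. By (7.1) and Lemma 7.1(b), $\Lambda_n\to\Lambda$ pointwise, where
$$\Lambda=c(y)\int_0^\infty E(t\beta)\,t^{-1-\alpha}\,dt\quad(\alpha<2),\qquad\Lambda=-\tfrac14c(y)\beta^2\quad(\alpha=2).$$
For Haar-distributed $g$, the vector $g\,g_\infty(y)v_*$ is uniform on a sphere. Hence $\bar r^{-1}\int\Lambda\,d\mu_Y\,d\nu=-c|\omega|^\alpha$ with $c>0$.

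Let $P_n=\prod_{k\le k_n}\big(1+n^{-1}\Lambda_n(y_{k-1},\tilde g_{k-1})\big)$. We have $k_n\le n$, $k_n/n\to1/\bar r$ almost surely, and $\Lambda_n\to\Lambda$ in $L^1$. By the ergodic theorem, $P_n\to e^{-c|\omega|^\alpha}$ in probability. Also $|P_n|$ is bounded away from zero for large $n$. Since $k_n$ is a bounded stopping time,
$$\mathbb E\Big[P_n^{-1}\exp\Big(i\omega\cdot B_n^{-1}\sum_{k\le k_n}D_k\Big)\Big]=1.$$
The result follows by bounded convergence. ∎
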